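\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\A{\mathcal{A}}
\def\tth{\tilde\theta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Optimization of the total population for the Fisher-KPP equation in higher dimensions: sharp fragmentation rate and optimal patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the maximization of $\int_\Omega\theta$, where $\theta$ is the positive solution of $-\mu\Delta\theta=\theta(m-\theta)$ with Neumann conditions in $\Omega\subset\R^d$, $d\geq2$, over the resource distributions $0\leq m\leq1$ of given mean $s$. We first prove that every maximizer is the indicator function of a set whose perimeter is finite and of exact order $1/\sqrt\mu$, and whose boundary is regular outside a set of dimension at most $d-2$. We then show that the maximal mean population converges at rate $\sqrt\mu$ to a limit $f_d(s)$ independent of $\Omega$. We find the order of $f_d$ as $s\to0$ in every dimension; in particular $f_2(s)\sim\frac14s\log^2s$. Finally, we identify the shape of the planar maximizers when $\mu\to0$ and then $s\to0$: all but a vanishing fraction of the resources lies in well separated, asymptotically circular patches of radius $\sqrt{8\mu/|\log s|}$.
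\end{abstract}

\noindent{\bf Key-words:} logistic diffusive equation, total population, fragmentation, free boundary regularity, pattern formation.

\smallskip
\noindent{\bf AMS classification.} 35Q92, 35B25, 35R35, 49K20, 49Q10

\section{Introduction}

Let $d\geq2$, and let $\Omega\subset\R^d$ be a box or a bounded connected open set of class $\mathcal C^2$. This paper is about the maximizers of the problem
\begin{equation}\label{eq:M}
M_\mu(s):=\max\Big\{\frac1{|\Omega|}\int_\Omega\theta_{m,\mu}\ :\ m\in\A(\Omega),\ \frac1{|\Omega|}\int_\Omega m=s\Big\},\qquad s\in(0,1),
\end{equation}
where $\A(\Omega):=\{m\in L^\infty(\Omega):0\leq m\leq1\}$ and $\theta_{m,\mu}$ is the positive solution of
\begin{equation}\label{eq:theta}
-\mu\Delta\theta=\theta(m-\theta)\ \hbox{ in }\Omega,\qquad\partial_\nu\theta=0\ \hbox{ on }\partial\Omega.
\end{equation}
Here $m$ is a distribution of resources and $\theta$ is the population density at equilibrium. A bound $m\leq\kappa$ reduces to $m\leq 1$, since $\theta_{\kappa m,\kappa\mu}=\kappa\theta_{m,\mu}$.

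\subsection{Earlier works}

Lou observed that heterogeneous resources always support a larger population than constant ones \cite{Lou06}, and asked for the best distribution \cite{Lou08}. Existence of maximizers and first order conditions go back to \cite{Ding}. After partial results in \cite{NY,MNP1}, Mazari, Nadin and Privat \cite{MNP2} proved that maximizers are {\em bang-bang}, that is, $m=1_E$ for some set $E$.

When $\mu$ is small, the optimal sets fragment. Mazari and Ruiz-Balet \cite{MRB} proved that, in a cube, their perimeter tends to infinity as $\mu\to0$; see \cite{HK1} for general domains. They also noticed that $\limsup_{\mu\to0}M_\mu=\sup_\mu M_\mu$ in a cube, and left open the identification of a limit problem. The lower bound $\Per(E)\geq1/(C\sqrt\mu)$ was obtained in a cube in \cite{MNP2}, where this rate was conjectured to be optimal.

Nadin \cite{Nadin} studied the penalized functional $F_\mu(m)=\int(\theta_{m,\mu}-cm)$ on an interval, for $c\in(1,3)$. He proved that its maximizers are $BV$, found the limit of the maxima, and built periodic quasi-maximizers. His arguments are based on ordinary differential equations. Among the questions he left open are an upper bound of order $1/\sqrt\mu$ for the $BV$ norm of the true maximizers, the meaning of the condition $c>1$ for problem (\ref{eq:M}), and the whole multidimensional case. The one-dimensional problem with a small amount of resources is treated in \cite{HL}.

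In higher dimensions, Ferreri, Mazari-Fouquer and Prunier \cite{FMP} recently obtained regularity results at fixed diffusivity, on the torus, for a class of problems containing ours. For $d=2$, the optimal set is bounded by finitely many smooth curves. For $d\geq3$, they prove regularity outside a set of dimension $d-2$ for the penalized problem, and they leave the constrained problem open. The two problems are not equivalent in general.

A related question, due to Ni, concerns the ratio $\int\theta_{m,\mu}/\int m$. Its supremum is $3$ in dimension one \cite{BHL}. It is infinite in higher dimensions \cite{IK,HK2}.

\subsection{Statement of the results}

Our first result gives the regularity of the maximizers and their exact fragmentation rate.

\begin{theorem}\label{thm:BV}
Let $s\in(0,1)$ and $\mu\in(0,1]$, and let $m$ be a maximizer of (\ref{eq:M}). Then $m=1_E$ a.e. for an open set $E$. Outside a closed set of Minkowski dimension at most $d-2$, $\partial E\cap\Omega$ is a hypersurface of class $\mathcal C^{1,\alpha}$ for all $\alpha<1$. Moreover, there is $C=C(\Omega,s)$ such that $\theta_{m,\mu}\geq1/C$ in $\Omega$ and
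$$\frac1{C\sqrt\mu}\leq\Per(E;\Omega)\leq\mathcal H^{d-1}(\partial E\cap\Omega)\leq\frac C{\sqrt\mu}.$$
\end{theorem}

This proves the conjecture of \cite{MNP2} for $d\geq2$. By a dilation of $\Omega$, the qualitative statements hold for every $\mu>0$. They are new for $d\geq3$, while for $d=2$ the regularity obtained in \cite{FMP} is stronger. We call $E$ an {\em optimal set}.

Next, let $f_d(s)$ be the supremum over $\mu>0$ of $M_\mu(s)$ for the unit cube $(0,1)^d$.

\begin{theorem}\label{thm:limit}
The function $f_d$ is concave and of class $\mathcal C^1$ on $(0,1)$. For every $\Omega$ and $s\in(0,1)$, there is $C=C(\Omega,s)$ such that
$$|M_\mu(s)-f_d(s)|\leq C\sqrt\mu\qquad\hbox{for all }\mu\in(0,1].$$
The Lagrange multipliers of the maximizers converge to $f_d'(s)$ as $\mu\to0$. If $f_d'(s)>1$, then for every optimal set $E$ and every ball $B\subset\Omega$ of radius at least $C\sqrt\mu$,
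$$\frac{|B|}{C\sqrt\mu}\leq\Per(E;B)\leq\frac{C|B|}{\sqrt\mu}.$$
\end{theorem}

The condition $f_d'(s)>1$ is the counterpart of the hypothesis $c>1$ of \cite{Nadin}. It means $s<s_*$, where $s_*\in(0,1)$ is the first maximum point of $f_d(s)-s$.

When resources are scarce, the limit depends strongly on the dimension. We write $a\asymp b$ if $a/b$ lies between two positive constants depending only on $d$.

\begin{theorem}\label{thm:dilute}
As $s\to0$,
$$f_2(s)=\tfrac14\,s\log^2s+O(s|\log s|),$$
$$f_3(s)\asymp s^{2/3},\qquad f_4(s)\asymp\sqrt{s/|\log s|},\qquad f_d(s)\asymp\sqrt s\quad(d\geq5).$$
\end{theorem}

In a cube, $f_d(s)/s$ is the supremum of Ni's ratio over all $\mu$ and all $m\geq 0$ whose maximum is at most $1/s$ times their mean. Theorem \ref{thm:dilute} thus gives the sharp rate in the result of \cite{IK,HK2}. It also shows that parallel stripes, which yield at most $3s$ by \cite{BHL}, are far from optimal. Our last result says what the optimal sets look like in the plane.

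\begin{theorem}\label{thm:discs}
Let $d=2$ and $\e\in(0,1)$. There are $\eta,s_0>0$, depending only on $\e$, with the following property. Let $s<s_0$, let $\mu$ be small enough, depending on $\Omega$ and $s$, and set
$$r:=\sqrt{8\mu/|\log s|}.$$
Then for every optimal set $E$ there are connected components $E_1,\dots,E_N$ of $E$ and points $y_1,\dots,y_N$ such that
$$\sum_j|E_j|\geq(1-\e)|E|,\qquad B_{(1-\e)r}(y_j)\subset E_j\subset B_{(1+\e)r}(y_j),\qquad|y_j-y_k|\geq\frac{\eta\,r}{\sqrt s}\quad(j\neq k).$$
\end{theorem}

The separation is of the largest possible order, since $\sqrt{|\Omega|/N}$ is comparable to $r/\sqrt s$.

\begin{remark}
The constants in Theorem \ref{thm:BV} and in the first estimate of Theorem \ref{thm:limit} are locally uniform in $s$. These results therefore cover the functional $F_\mu$ of \cite{Nadin} for every $c\geq1$. Indeed, $s\leq M_\mu(s)\leq\sqrt s$, and the nondecreasing functions $M_\mu$ converge uniformly to $f_d$ on $[0,1]$. By Theorem \ref{thm:dilute}, $f_d(s)-cs$ has a positive maximum, which is not attained at $0$ or $1$. Hence a maximizer of $F_\mu$ solves (\ref{eq:M}) for some $s$ that stays in a compact subset of $(0,1)$ as $\mu\to0$.
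\end{remark}

The main step towards Theorem \ref{thm:BV} is the local estimate $|\{|\Phi-c|\leq t\}|\leq Ct$, where $\Phi$ is the switching function and $c$ the Lagrange multiplier. Such a bound is commonly taken as an assumption in bang-bang control \cite{CWW}. We derive it from optimality, through a quantitative form of the convexity at small scales found in \cite{MNP2} and also used, in the variable $\log\theta$, in \cite{FMP}. Testing second order conditions with concentrated perturbations is in the spirit of \cite{MW,CKT}. Theorem \ref{thm:limit} rests on cutting and pasting, as does the uniform distribution of energy in \cite{ACO}. For Theorems \ref{thm:dilute} and \ref{thm:discs}, we compare the population carried by each peak of $\theta$ with the amount of resources needed to create that peak.

\section{$BV$ regularity of the maximizers}

This section contains the proof of Theorem \ref{thm:BV}. From now on we work in the dilated domain $D:=\mu^{-1/2}\Omega$, with $\mu\leq1$, where (\ref{eq:theta}) becomes
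\begin{equation}\label{eq:D}
-\Delta\theta=\theta(m-\theta)\ \hbox{ in }D,\qquad\partial_\nu\theta=0\ \hbox{ on }\partial D.
\end{equation}
We denote its positive solution by $\theta_m$ and the mean over $D$ by $\av{\cdot}$, and we set $D_r(x):=D\cap B_r(x)$. In this section and the next, $C$ stands for constants depending only on $\Omega$ and $s$.

We use the following standard facts. Their constants do not depend on $\mu$, because dilation only flattens the boundary. In a box one argues by reflection.
\begin{itemize}
\item[(F1)] Every bounded nonnegative weak subsolution of (\ref{eq:D}) lies below $\theta_m$, and every positive supersolution lies above it \cite{CC}. In particular $\theta_m\leq1$, and $\theta_m$ increases with $m$.
\item[(F2)] If $w>0$, $|\Delta w|\leq5w$ and $\partial_\nu w=0$, then $\|\nabla\log w\|_{\mathcal C^{0,\alpha}(\overline D)}\leq C_\alpha$ for all $\alpha<1$, by the Harnack inequality and $W^{2,q}$ estimates. Any two points $x,y\in D$ are joined in $D$ by a path of length at most $C|x-y|$.
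\item[(F3)] One has $|D_r(x)|\geq r^d/C$ for $x\in\overline D$ and $r\leq1$. The Nash and Sobolev-Poincar\'e inequalities give, for $v\in H^1(D)$, $g\in BV(D)$ and $\e>0$,
$$\|v\|_2^2\leq\e\|\nabla v\|_2^2+C_\e\|v\|_1^2,\qquad\inf_{a\in\R}\|g-a\|_{d/(d-1)}\leq C\int_D|\nabla g|.$$
\end{itemize}

\subsection{Optimality conditions}

Let $m\in\A(D)\setminus\{0\}$, $\theta=\theta_m$ and $u=\log\theta$, so that
\begin{equation}\label{eq:u}
-\Delta u-|\nabla u|^2+\theta=m.
\end{equation}
Integrating (\ref{eq:D}) and (\ref{eq:u}), we get
\begin{equation}\label{eq:basic}
\av{\theta^2}=\av{m\theta},\qquad\av{\theta}=\av m+\av{|\nabla u|^2},\qquad\hbox{hence}\quad\av m\leq\av\theta\leq\av m^{1/2}.
\end{equation}
The operator $\mathcal L:=-\Delta+2\theta-m$, with Neumann conditions, satisfies the maximum principle because $\mathcal L\theta=\theta^2>0$. The adjoint state $p$ and the switching function $\Phi$ are defined by
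$$\mathcal Lp=1,\qquad\partial_\nu p=0,\qquad\Phi:=\theta p.$$
The equations for $\theta$ and $p$ give
\begin{equation}\label{eq:Phi}
\dv(2\Phi\nabla u-\nabla\Phi)=\dv(p\nabla\theta-\theta\nabla p)=\theta(1-\Phi).
\end{equation}

\begin{lemma}\label{lem:identity}
One has $1/3\leq\Phi\leq(\min\theta)^{-2}$, and (F2) applies to $\theta$ and $p$. If $m+h\in\A(D)\setminus\{0\}$, $\tth=\theta_{m+h}$ and $v=\log(\tth/\theta)$, then
\begin{equation}\label{eq:identity}
\int_D(\tth-\theta)=\int_D\Phi h+\int_D\Phi|\nabla v|^2+\int_D\theta(1-\Phi)(e^v-1-v).
\end{equation}
If in addition $\|h\|_\infty\leq\frac12\min\theta$, then
\begin{equation}\label{eq:first}
\av{\tth}\geq\av\theta+\av{\Phi h}-4(\min\theta)^{-4}\|h\|_\infty^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal L(1/\theta)\leq3-2m/\theta\leq3$ and $\mathcal L\theta\geq(\min\theta)^2$. Hence $1/(3\theta)\leq p\leq\theta/(\min\theta)^2$. This gives the bounds on $\Phi$, and also $|\Delta p|\leq2p+1\leq5p$.

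Subtracting the equations (\ref{eq:u}) for $m+h$ and for $m$ yields
\begin{equation}\label{eq:v}
h=-\Delta v-(2\nabla u+\nabla v)\cdot\nabla v+\theta(e^v-1).
\end{equation}
We multiply by $\Phi$ and use (\ref{eq:Phi}):
$$\int_D\Phi h=\int_D\theta(1-\Phi)v-\int_D\Phi|\nabla v|^2+\int_D\Phi\theta(e^v-1).$$
Since $\tth-\theta=\theta(e^v-1)$, this is (\ref{eq:identity}). Lastly, $(1\pm\|h\|_\infty/\min\theta)\theta$ are a supersolution and a subsolution for $m+h$. Thus $|v|\leq2\|h\|_\infty/\min\theta\leq1$, and (\ref{eq:first}) follows.
\end{proof}

From now on $m$ is a maximizer with mean $s$. By (\ref{eq:first}), it maximizes $\int\Phi m'$ among the $m'\in\A(D)$ of mean $s$. There is therefore a Lagrange multiplier $c\in[\min\Phi,\max\Phi]$ such that
\begin{equation}\label{eq:bathtub}
m=1\ \hbox{ a.e. in }\{\Phi>c\},\qquad m=0\ \hbox{ a.e. in }\{\Phi<c\}.
\end{equation}

\begin{lemma}\label{lem:lip}
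One has $c\leq1/s$. Moreover, $0\leq M_\mu(s')-M_\mu(s)\leq(s'-s)/s$ for $s\leq s'\leq1$.
\end{lemma}

\begin{proof}
By (\ref{eq:basic}), (\ref{eq:bathtub}) and (\ref{eq:Phi}),
$$cs\av\theta\leq c\av{\theta^2}=c\av{m\theta}\leq\av{\Phi\theta}=\av\theta.$$
The function $M_\mu$ is nondecreasing by (F1). For fixed $\mu$, (F2) bounds $\min\theta_{m'}$ from below, uniformly over the $m'$ with mean at least $s$. Applying (\ref{eq:first}) to $m'$ and $h=-tm'$, we see that $M_\mu$ is Lipschitz on $[s,1]$, with a constant that may depend on $\mu$. It remains to prove that $M_\mu'(s)\leq c$ at any point $s$ of differentiability.

Let $\e>0$. We claim that $m1_{\{\Phi<c+\e\}}\not\equiv0$. Otherwise the open set $\{c<\Phi<c+\e\}$ is empty, so $\Phi\leq c$ by connectedness, and then $m\equiv0$. Now (\ref{eq:first}), with $h=-tm1_{\{\Phi<c+\e\}}$ and $t\to0$, gives $M_\mu'(s)\leq c+\e$.
\end{proof}

\subsection{A uniform lower bound on $\theta$}

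All our subsolutions are built in the same way. Let $\psi$ be a radial function defined for $|x|\geq\rho$, with $\psi(\rho)>0$ and $k:=-\rho\psi'(\rho)/\psi(\rho)\geq0$. Extend it to $B_\rho$ by $\psi(\rho)\big(1+\frac k2(1-|x|^2/\rho^2)\big)$. The junction is $\mathcal C^1$, and $-\Delta\psi=dk\psi(\rho)/\rho^2$ in $B_\rho$. Therefore $-\Delta\psi\leq\psi(1_{B_\rho}-\psi)$ as soon as
\begin{equation}\label{eq:cap}
\Delta\psi\geq\psi^2\ \hbox{ for }|x|>\rho\qquad\hbox{and}\qquad\frac{dk}{\rho^2}+\Big(1+\frac k2\Big)\psi(\rho)\leq1.
\end{equation}
As a first example, take $\rho=2d$, $R\geq4d$ and $\psi_R:=(|x|^{-d}-R^{-d})_+$ outside $B_\rho$. Then $k\leq2d$ and $\Delta|x|^{-d}=2d|x|^{-d-2}\geq|x|^{-2d}$, so (\ref{eq:cap}) holds. Note that $\int\psi_R\to\infty$ as $R\to\infty$.

\begin{lemma}\label{lem:lower}
There is $\delta=\delta(\Omega,s)\in(0,s]$ such that $\theta\geq\delta$. Consequently $\|\Phi\|_{\mathcal C^{1,\alpha}(\overline D)}\leq C_\alpha$ for all $\alpha<1$.
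\end{lemma}

\begin{proof}
Fix $R$ such that $\int\psi_R\geq1+|B_{2d}|/s$. Assume that $B_R(y)\subset D$, and let $\tilde m=\max(m,1_{B_{2d}(y)})$. By (F1), $\theta_{\tilde m}\geq\max(\theta,\psi_R(\cdot-y))$. Lemma \ref{lem:lip} then gives
$$\int\psi_R-\int_{B_R(y)}\theta\leq\int_D(\theta_{\tilde m}-\theta)\leq|B_{2d}|/s,$$
so that $\int_{B_R(y)}\theta\geq1$. If $\mu$ is small, every point of $D$ is within distance $CR$ of such a point $y$, and (F2) gives the lower bound. For the other values of $\mu$, the diameter of $D$ is bounded and $\max\theta\geq s$, so (F2) applies again. The bound on $\Phi$ follows from Lemma \ref{lem:identity}.
\end{proof}

\subsection{Estimates on the level sets of $\Phi$}

\begin{lemma}\label{lem:second}
There is $\e_0=\e_0(\Omega,s)>0$ such that, if $m+h\in\A(D)$, $\int_Dh=0$ and $\|h\|_1\leq\e_0$, then
$$\Big(\int_Dh\varphi\Big)^2\leq C\|\varphi\|_{H^1}^2\Big(\int_D|\Phi-c|\,|h|+\|h\|_1^2\Big)\qquad\hbox{for all }\varphi\in H^1(D).$$
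\end{lemma}

\begin{proof}
With the notation of Lemma \ref{lem:identity}, one has $-\dv(\theta^2\nabla e^v)+\theta\tth(\tth-\theta)=\theta\tth h$. Testing with increasing approximations of the sign of $v$ gives
$$\int_D\theta\tth|\tth-\theta|\leq\|h\|_1.$$
If $\tth$ took the value $\delta/2$ somewhere, the left-hand side would be at least $1/C$, since $|\nabla\tth|\leq C$. As $\max\tth\geq s\geq\delta$, we obtain $\tth>\delta/2$ when $\e_0$ is small. Hence $|v|\leq C$ and $\|v\|_1\leq C\|h\|_1$.

By (\ref{eq:bathtub}), $\int\Phi h=\int(\Phi-c)h=-\int|\Phi-c||h|$. The left-hand side of (\ref{eq:identity}) is nonpositive, so
$$\frac13\|\nabla v\|_2^2\leq\int_D|\Phi-c||h|+C\|v\|_2^2.$$
By (F3), $\|v\|_{H^1}^2\leq C\big(\int|\Phi-c||h|+\|h\|_1^2\big)$. Finally, $v$, $\nabla v$ and $\nabla u$ are bounded by $C$, so (\ref{eq:v}) gives $|\int h\varphi|\leq C\|v\|_{H^1}\|\varphi\|_{H^1}$.
\end{proof}

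\begin{lemma}\label{lem:level}
Let $S_t:=\{|\Phi-c|\leq t\}$. For all $x\in\overline D$ and $t\geq0$, one has $|S_t\cap D_1(x)|\leq Ct$.
\end{lemma}

\begin{proof}
{\em Step 1: mass can be added or removed cheaply away from $x$.} We claim that there is $r_0=r_0(\Omega,s)>0$ such that, for all $\tau\in(0,1]$,
\begin{equation}\label{eq:reservoir}
\int_{S_\tau\setminus B_{r_0}(x)}(1-m)\geq\frac\tau C,\qquad\int_{S_\tau\setminus B_{r_0}(x)}m\geq\frac\tau C.
\end{equation}
We prove the first inequality; the second is symmetric. Assume $|B_{r_0}|\leq(1-s)|\Omega|/3$ and let
$$g:=\min\big(1,(c-\Phi)_+/\tau\big)1_{D\setminus B_{r_0}(x)}.$$
By (\ref{eq:bathtub}), $|\{g=0\}|\geq s|D|$. The function $1-m$ has integral $(1-s)|D|$ and vanishes outside $B_{r_0}(x)\cup S_\tau\cup\{g=1\}$. So either the first integral in (\ref{eq:reservoir}) is at least $(1-s)|D|/3$, and we are done, or $|\{g=1\}|\geq(1-s)|D|/3$. In the latter case (F3) gives
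$$\frac1C\leq\int_D|\nabla g|\leq Cr_0^{d-1}+\frac C\tau\big|\{c-\tau<\Phi<c\}\setminus B_{r_0}(x)\big|,$$
with $C$ independent of $r_0$. Since $m=0$ on the last set, the claim follows for small $r_0$.

{\em Step 2: a concentrated perturbation.} Let $r<r_0$ be small, let $h_1:=-m1_{S_t\cap D_r(x)}$, and set $V:=\|h_1\|_1\leq|B_r|$. By (\ref{eq:reservoir}), there is $h_2$ with $0\leq h_2\leq1-m$ and $\int h_2=V$ that vanishes outside $S_{CV}\setminus B_{r_0}(x)$. Since $d\geq2$, points have zero capacity. Thus there is $\varphi\in H^1_0(B_{r_0}(x))$ equal to $1$ on $B_r(x)$, with $\|\varphi\|_{H^1}^2\leq\e(r)$ and $\e(r)\to0$ as $r\to0$. Lemma \ref{lem:second}, applied to $h=h_1+h_2$, gives
$$V^2\leq C\e(r)(tV+V^2).$$
We fix $r=r(\Omega,s)$ such that $C\e(r)\leq1/2$, and obtain $\int_{S_t\cap D_r(x)}m\leq t$. Exchanging the roles of $m$ and $1-m$, and the signs of $h_1$ and $h_2$, we get the same bound for $1-m$. Hence $|S_t\cap D_r(x)|\leq2t$, and a covering argument concludes the proof.
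\end{proof}

Taking $t=0$, we see that $m=1_E$ a.e., where $E:=\{\Phi>c\}\cap D$ is open.

\begin{lemma}\label{lem:perlower}
If $\mu$ is small, every measurable set $F\subset D$ satisfies $|D|\leq C\big(\Per(F;D)+|F\triangle E|\big)$.
\end{lemma}

\begin{proof}
We first check that $M_\mu(s)\geq s+1/C$. Let $\varphi=\sin(x_1+b)$, where $b$ is chosen so that $\av\varphi=0$, and let $a=\min(s,1-s)$. For the distribution $m'=s+a\varphi$, set $J:=\av{|\nabla\log\theta_{m'}|^2}$. We multiply the corresponding equation (\ref{eq:u}) by $\varphi$ and integrate its first and third terms by parts. This gives
$$a\av{\varphi^2}\leq2\sqrt J+J+C\sqrt\mu.$$
Since $\av{\varphi^2}\to1/2$ as $\mu\to0$, (\ref{eq:basic}) yields $M_\mu(s)-s\geq J\geq1/C$.

For the maximizer, (\ref{eq:basic}) and Lemma \ref{lem:lower} now give $\int|\nabla\theta|^2\geq|D|/C$. On the other hand,
$$0\leq\int_D\theta(m-\theta)^2=-\int_E\Delta\theta-\int_D|\nabla\theta|^2.$$
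We conclude by using $|\Delta\theta|\leq1$ and $|\int_F\Delta\theta|\leq\|\nabla\theta\|_\infty\Per(F;D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
Let $\Gamma:=\{\Phi=c\}$, which contains $\partial E\cap D$, and let $\Sigma:=\Gamma\cap\{\nabla\Phi=0\}$. Let $\e<1/2$, and consider $N$ points of $\Gamma\cap B_{1/2}(x)$ at mutual distances at least $2\e$. The sets $D_\e(\cdot)$ centered at these points are disjoint and contained in $S_{C\e}\cap D_1(x)$. By Lemma \ref{lem:level}, $N\leq C\e^{1-d}$. Hence
\begin{equation}\label{eq:localper}
\mathcal H^{d-1}(\Gamma\cap B_{1/2}(x))\leq C\qquad\hbox{for all }x\in\overline D.
\end{equation}
It follows that $\Per(E;D)\leq\mathcal H^{d-1}(\partial E\cap D)\leq C|D|$; see \cite{AFP} for the first inequality.

If the $N$ points belong to $\Sigma$, the same sets are contained in $S_{C_\alpha\e^{1+\alpha}}$, so $N\leq C_\alpha\e^{1+\alpha-d}$. As $\alpha<1$ is arbitrary, $\Sigma$ has Minkowski dimension at most $d-2$. Near a point of $D\cap\Gamma\setminus\Sigma$, the implicit function theorem shows that $\partial E=\Gamma$ is a $\mathcal C^{1,\alpha}$ hypersurface.

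The bound $\Per(E;D)\geq|D|/C$ follows from Lemma \ref{lem:perlower} for small $\mu$, and from (F3) for the other values. The bound on $\theta$ is Lemma \ref{lem:lower}. Scaling back to $\Omega$ ends the proof.
\end{proof}

\section{The limit of the maxima}

We now prove Theorem \ref{thm:limit}. A pair $(m,\theta)$ is called a {\em $\delta$-solution} in an open set $U$ if
$$-\Delta\theta=\theta(m-\theta),\qquad0\leq m\leq1,\qquad\delta\leq\theta\leq1,\qquad|\nabla\theta|\leq1/\delta\qquad\hbox{in }U.$$
No boundary condition is required. By Lemma \ref{lem:lower} and (F2), maximizers provide $\delta$-solutions with $\delta$ independent of $\mu$.

\subsection{Construction of quasi-maximizers}

The first lemma says that $\delta$-solutions can be glued, at a cost proportional to the area of the cuts.

\begin{lemma}\label{lem:glue}
Let $\mu$ be small. Let $Z\supset\partial D$ be a closed set such that $|\{x\in D:\dist(x,Z)<t\}|\leq St$ for all $t>0$. If $(m,\theta)$ is a $\delta$-solution in $D\setminus Z$ and $\av m=s$, then
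$$M_\mu(s)\geq\av\theta-C_\delta S/|D|.$$
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\delta$. Let $\tilde m$ be equal to $1$ where $\dist(x,Z)<C_1$ and to $m$ elsewhere, and let $\tth=\theta_{\tilde m}$. If $C_1$ is large enough, each point of $D$ with $\dist(x,Z)\leq1$ is at bounded distance from a ball $B_{4d}(y)\subset D$ on which $\tilde m=1$. Since $\tth\geq\psi_{4d}(\cdot-y)$, (F2) gives $\tth\geq1/C$ at all these points.

In $U:=\{x\in D:\dist(x,Z)>1\}$, the function $v=\log(\tth/\theta)$ solves (\ref{eq:v}) with $h=\tilde m-m\geq0$. We have $v\geq-C$ on $\partial U$, hence in $U$ by the maximum principle, and also $v\leq\log(1/\delta)$. Therefore
$$-\Delta v-b\cdot\nabla v+av\geq0\ \hbox{ in }U,\qquad\hbox{with }|b|\leq C\hbox{ and }a\geq1/C.$$
For small $\gamma>0$ and any $x_0\in U$, the function $\exp(\gamma\sqrt{1+|x-x_0|^2})$ is a supersolution of this operator. Comparison in the largest ball of $U$ centered at $x_0$ gives $v(x_0)\geq-Ce^{-\gamma\dist(x_0,Z)}$. It follows that $\int\tth\geq\int\theta-CS$. Since $0\leq\int(\tilde m-m)\leq CS$, Lemma \ref{lem:lip} gives the result.
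\end{proof}

To meet the mass constraint exactly, we use a theorem of Stromquist and Woodall \cite{SW}. Given $n$ nonatomic probability measures on a segment and $t\in[0,1]$, it provides a union of at most $n$ intervals that has measure $t$ for each of them.

\begin{lemma}\label{lem:fill}
Let $s\in(0,1)$ and $\e>0$, and let $U\subset\R^d$ be a nonempty bounded open set. There is a $\delta$-solution $(m,\theta)$, defined outside at most eight parallel hyperplanes, such that $\delta=\delta(d,s)$ and
$$\int_Um=s|U|,\qquad\int_U\theta\geq(f_d(s)-\e)|U|.$$
\end{lemma}

\begin{proof}
In a cube, even reflections show that $M_{\mu/k^2}\geq M_\mu$ for every integer $k\geq1$. So there is a cube of side at least $1$ on which a maximizer for (\ref{eq:D}) has mean population at least $f_d(s)-\e$. By reflection, it extends to a periodic $\delta$-solution $(m^*,\theta^*)$ in $\R^d$.

Let $\Pi(z)\in\R^2$ be the mean of $(m^*,\theta^*)(\cdot+z)$ over $U$. The map $\Pi$ is continuous and periodic. Its average has first coordinate $s$ and second coordinate at least $f_d(s)-\e$. Consider the highest point with first coordinate $s$ in the convex hull of the range of $\Pi$. It lies on the boundary of this hull, so it is of the form $t\Pi(z_1)+(1-t)\Pi(z_2)$.

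Apply the theorem of \cite{SW} to the normalized $x_1$-marginals of $m^*(\cdot+z_j)1_U$ and $\theta^*(\cdot+z_j)1_U$, $j=1,2$, omitting those that vanish. We obtain a union $I$ of at most four intervals carrying the fraction $t$ of each of them. We take the translate by $z_1$ where $x_1\in I$, and the translate by $z_2$ elsewhere.
\end{proof}

\subsection{Convergence of the maxima and of the multipliers}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By enlarging $C$, we may assume that $\mu$ is small. In each use of Lemma \ref{lem:glue} below, $Z$ consists of dilated boundaries and a bounded number of hyperplanes, so $S\leq C\sqrt\mu\,|D|$.

{\em The rate.} Lemma \ref{lem:fill} with $U=D$, followed by Lemma \ref{lem:glue}, gives $M_\mu(s)\geq f_d(s)-C\sqrt\mu$. For the converse, take a cube containing $\overline\Omega$, and let $Q$ be its dilation by $\mu^{-1/2}$. Use a maximizer in $D$, and fill $Q\setminus\overline D$ by Lemma \ref{lem:fill}. Lemma \ref{lem:glue} in $Q$ and the definition of $f_d$ give
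$$f_d(s)|Q|\geq M_\mu(s)|D|+(f_d(s)-\e)|Q\setminus D|-C\sqrt\mu\,|D|.$$
Letting $\e\to0$, we get $M_\mu(s)\leq f_d(s)+C\sqrt\mu$.

{\em Concavity.} Split a cube into two boxes of relative volumes $t$ and $1-t$. Fill them by Lemma \ref{lem:fill} with means $s_1$ and $s_2$, apply Lemma \ref{lem:glue}, and let $\mu,\e\to0$. This gives $f_d(ts_1+(1-t)s_2)\geq tf_d(s_1)+(1-t)f_d(s_2)$.

{\em Differentiability.} Let $m=1_E$ be a maximizer with multiplier $c$. By Lemma \ref{lem:level}, $|\{\Phi>t\}\triangle E|\leq C|t-c||D|$. Lemma \ref{lem:perlower} then gives $\Per(\{\Phi>t\};D)\geq|D|/C$ when $|t-c|\leq1/C$. By the coarea formula and $|\nabla\Phi|\leq C$, for small $\tau$ the sets
$$A_+:=\{c-\tau<\Phi<c\}\qquad\hbox{and}\qquad A_-:=\{c<\Phi<c+\tau\}$$
have measure at least $\tau|D|/C$. For small $\sigma>0$, take $\tau=\sigma^{1/3}$ and $h=\pm\sigma|D|1_{A_\pm}/|A_\pm|$, so that $\|h\|_\infty\leq C\sigma^{2/3}$. Then (\ref{eq:first}) yields
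$$M_\mu(s\pm\sigma)\geq M_\mu(s)\pm c\sigma-C\sigma^{4/3}.$$
The multipliers lie in $[1/3,1/s]$. If $c_*$ is any of their limit points as $\mu\to0$, then $f_d(s\pm\sigma)\geq f_d(s)\pm c_*\sigma-C\sigma^{4/3}$. Since $f_d$ is concave, it is differentiable at $s$ and $f_d'(s)=c_*$. A differentiable concave function is $\mathcal C^1$.

{\em Local bounds.} The upper bound follows from (\ref{eq:localper}). Assume that $f_d'(s)>1$, so that $c\geq1+1/C$ for small $\mu$. Integrating (\ref{eq:D}) and (\ref{eq:Phi}) over a ball $B\subset D$ of radius $R$ gives
$$|E\cap B|\geq\delta^2|B|-C|B|/R,\qquad|B\setminus E|\geq(c-1)\delta|E\cap B|-C|B|/R.$$
For a large fixed $R$, both sets have measure at least $|B|/C$. The relative isoperimetric inequality then gives $\Per(E;B)\geq1/C$. Any larger ball $B'$ contains at least $|B'|/C$ disjoint balls of radius $R$. Scaling back to $\Omega$ concludes the proof.
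\end{proof}

\section{The case of scarce resources}

This section is devoted to Theorem \ref{thm:dilute}. From now on $s$ is small, $\Lambda:=\log(1/s)$, and $C$ depends only on $d$.

\subsection{Lower bounds}

Let $Q=(-L,L)^d$ satisfy $s|Q|=|B_\rho|$, and let $R=\sqrt d\,L$. Suppose that $\psi$ is radial, nonnegative and nonincreasing, and satisfies (\ref{eq:cap}) in $B_R$. Then $\partial_\nu\psi\leq0$ on $\partial Q$, so $\psi$ is a subsolution in $Q$ for $m=1_{B_\rho}$. Hence
\begin{equation}\label{eq:cell}
f_d(s)\geq\frac1{|Q|}\int_Q\psi.
\end{equation}

\begin{lemma}\label{lem:lowerf}
The lower bounds of Theorem \ref{thm:dilute} hold.
\end{lemma}

\begin{proof}
Let first $d\geq3$. We take $\rho=2d$, so that $R\asymp s^{-1/d}$. For $\rho\leq r=|x|\leq R$, we set $\psi=\frac12(g+\tau+\tau^2r^2)$, where
$$(g,\tau)=\begin{cases}\big(r^{-2},\ R^{-2}\big)&\hbox{if }d=3,\\ \big(r^{-2}(\log r)^{-1},\ R^{-2}(\log R)^{-1/2}\big)&\hbox{if }d=4,\\ \big(r^{2-d}+r^{1-d},\ R^{-d/2}\big)&\hbox{if }d\geq5.\end{cases}$$
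In each case, direct differentiation gives $\Delta g\geq g^2$ and $2\tau^2r\leq-g'\leq dg/r$. Moreover $g\leq r^{-2}$ and $\tau R^2\leq1$. Thus $\psi$ is nonincreasing, $k\leq d$, $\psi(\rho)\leq\frac32\rho^{-2}$, and
$$\psi^2\leq\tfrac14(g+2\tau)^2\leq\tfrac12(g^2+4\tau^2)\leq\Delta\psi.$$
So (\ref{eq:cap}) holds, and (\ref{eq:cell}) gives $f_d(s)\geq\tau/2$, as required.

For $d=2$, let $\beta=1/80$ and $w(r)=4-\frac{63}{16}r^{-\beta}$, and define
$$\Psi(r):=\tfrac1{16}\big(3\log(1/r)+r\big)\ \hbox{ for }r\leq1,\qquad\Psi(r):=r^{-2}w(r)\ \hbox{ for }r\geq1.$$
This function is continuous and decreasing, and $\Psi'(1^+)>-1/8=\Psi'(1^-)$. For $r<1$ we have $\Delta\Psi=1/(16r)\geq\Psi^2$, because $\sqrt r\,(3\log(1/r)+r)\leq4$. For $r>1$ we have $w\geq1/16$, and therefore
$$\Delta\Psi-\Psi^2=r^{-4}(4-w)(w-4\beta-\beta^2)\geq0.$$
Hence $\Delta\Psi\geq\Psi^2$ weakly in $\R^2\setminus\{0\}$.

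Take $\rho^2=8/(\Lambda-1)$, $\ell=\rho s^{-1/4}$ and $\psi=\ell^{-2}\Psi(r/\ell)$. Then $k\leq4/\Lambda$, so $2k/\rho^2\leq1-1/\Lambda$, while $\psi(\rho)=O(\Lambda^2\sqrt s)$. Thus (\ref{eq:cap}) holds. Since $L/\ell=\frac{\sqrt\pi}2s^{-1/4}$,
$$\int_Q\psi\geq2\pi\int_1^{L/\ell}w(r)\frac{dr}r\geq2\pi\Lambda-C.$$
As $1/|Q|=s(\Lambda-1)/(8\pi)$, we conclude that $f_2(s)\geq s(\Lambda^2/4-C\Lambda)$.
\end{proof}

\subsection{Upper bounds}

Let $m=1_E$ be a maximizer in $D$ and $\theta=\theta_m$. We first select the peaks of $\theta$. The argument is a variant of Ekeland's principle and of the doubling lemma of \cite{PQS}.

\begin{lemma}\label{lem:peaks}
Let $K\geq1$. There are finitely many points $x_i\in\overline D$ such that the balls $B_i:=B_{R_i}(x_i)$, with $R_i:=\sqrt{K/\theta(x_i)}$, are disjoint and have the following properties.
\begin{itemize}
\item[(a)] $\theta(x)\min_i(R_i^2+|x-x_i|^2)\leq5K$ in $D$.
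\item[(b)] $\theta(x)\leq\theta(x_i)(1+3|x-x_i|/R_i)$ in $B_i\cap D$.
\item[(c)] If $B_i\subset D$ and $G_i$ is the Dirichlet Green function of $B_i$ with pole at $x_i$, then
$$\int_{B_i}G_i(x)\Big(1+\frac{3|x-x_i|}{R_i}\Big)m(x)\,dx\geq1-\frac CK.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $R(x):=\sqrt{K/\theta(x)}\geq1$. Let $\mathcal P$ be the compact set of the points $y\in\overline D$ such that $R(z)\geq R(y)-\frac12|z-y|$ for all $z\in\overline D$. For $x\in\overline D$, any minimizer $y$ of $R(\cdot)+\frac12|\cdot-x|$ belongs to $\mathcal P$ and satisfies $R(y)+\frac12|x-y|\leq R(x)$.

We choose the $x_i$ one after the other. At each step, $x_i$ minimizes $R$ among the $y\in\mathcal P$ whose open ball $B_{R(y)}(y)$ misses the balls already chosen. The process stops because $R\geq1$. Given $x$ and $y$ as above, let $B_i$ be the first ball that meets $B_{R(y)}(y)$. Then $R_i\leq R(y)\leq R(x)$ and $|x-x_i|\leq|x-y|+2R(y)\leq2R(x)$. This proves (a).

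For $t=|x-x_i|/R_i\leq1$, the definition of $\mathcal P$ gives $\theta(x)/\theta(x_i)\leq(1-t/2)^{-2}\leq1+3t$, which is (b).

For (c), let $w$ solve $-\Delta w=m\theta$ in $B_i$, with $w=0$ on $\partial B_i$. Then $z=\theta-w$ satisfies $\Delta z=\theta^2\geq z_+^2$. Comparison with the Keller-Osserman barrier $CR_i^2(R_i^2-|x-x_i|^2)^{-2}$ gives $z(x_i)\leq C/R_i^2=C\theta(x_i)/K$. Since $w(x_i)=\int G_im\theta$, (c) follows from (b).
\end{proof}

Given $L>1$, define
$$I:=\{i:R_i<L,\ B_i\subset D\},\qquad a_i:=|E\cap B_i|,\qquad q(x):=\min\Big(L^2,\ \min_{i\in I}(R_i^2+|x-x_i|^2)\Big).$$
Up to null sets, $D$ is partitioned into the set $V_0$ where $q=L^2$ and the sets $V_i$, $i\in I$, where $q=R_i^2+|x-x_i|^2$. By (a),
\begin{equation}\label{eq:qtheta}
q\theta\leq5K\qquad\hbox{wherever }\dist(x,\partial D)>2L.
\end{equation}
Below, $K$ and $L$ depend only on $s$, and $o(|D|)$ refers to the limit $\mu\to0$ with $s$ and $\Omega$ fixed. In particular, the layer excluded in (\ref{eq:qtheta}) has measure $o(|D|)$.

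Let $P$ be a smooth positive increasing function of $q$. As a function of $x$, it is a minimum of finitely many smooth functions. Its distributional Laplacian is therefore at most its pointwise Laplacian, which we denote by $[\Delta P]$. We multiply (\ref{eq:D}) by $P$ and by a cut-off that vanishes on $\partial D$ and equals $1$ at distance more than $1$ from $\partial D$. Since $\theta$ and $\nabla\theta$ are bounded, integration by parts gives
\begin{equation}\label{eq:dual}
\int_DP\theta^2\leq\int_D\theta\,[\Delta P]+\int_DmP\theta+o(|D|).
\end{equation}

\begin{lemma}\label{lem:upperf}
The upper bounds of Theorem \ref{thm:dilute} hold for $d\geq3$.
\end{lemma}

\begin{proof}
For $d\geq5$ this is (\ref{eq:basic}). For $d=3,4$, we take for $K$ a large constant. By (c) and rearrangement, $1/2\leq C\int_{E\cap B_i}|x-x_i|^{2-d}dx\leq Ca_i^{2/d}$ for $i\in I$. Hence $\#I\leq Cs|D|$.

If $d=3$, then (\ref{eq:qtheta}) gives $\int_D\theta\leq C(L\,\#I+|D|/L^2)+o(|D|)$. We choose $L=s^{-1/3}$ and let $\mu\to0$, using Theorem \ref{thm:limit}.

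If $d=4$, we choose $L=s^{-1/8}$ and $P=(1+\log q)^2\leq Cq$. Then $[\Delta P]=0$ in $V_0$ and $[\Delta P]\leq16\sqrt P/q$ elsewhere. By (\ref{eq:dual}), (\ref{eq:qtheta}) and Young's inequality,
$$\int_DP\theta^2\leq C\sum_{i\in I}\int_{V_i}q^{-2}+Cs|D|+o(|D|)\leq Cs\Lambda|D|+o(|D|).$$
In $V_0$ we have $P\geq\Lambda^2/16$, so the Cauchy-Schwarz inequality gives $\int_{V_0}\theta\leq C\sqrt{s/\Lambda}\,|D|+o(|D|)$. By (\ref{eq:qtheta}), the rest of $D$ contributes at most $CL^2\#I+o(|D|)\leq Cs^{3/4}|D|+o(|D|)$.
\end{proof}

In the plane we keep track of the losses, since they will give the shape of $E$. We fix
$$K=\Lambda,\qquad L=(s\Lambda)^{-1/2},\qquad\rho=\sqrt{8/\Lambda},\qquad T=\Lambda/2+1.$$
For $i\in I$, let $X_i:=\log(L/R_i)>0$, and let $\ell_i\in(0,\infty]$ be the distance from $x_i$ to the nearest other point $x_j$, $j\in I$.

\begin{lemma}\label{lem:deficit}
Let $d=2$. There is a number $\lambda=1-C/\Lambda$ such that, for all $i\in I$, one has $a_i>0$ and
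\begin{equation}\label{eq:Y}
Y_i:=T-X_i-\frac{2\pi\lambda}{a_i}\ \geq\ \frac1{a_i}\int_{E\cap B_i}\log_+\frac{|x-x_i|}\rho\,dx\ \geq0.
\end{equation}
Moreover, if $\mu$ is small enough, depending on $\Omega$ and $s$, then
\begin{equation}\label{eq:deficit}
\lambda\int_D\theta\leq\sum_{i\in I}a_i(T^2-\mathcal E_i)+6\Lambda|E|,\qquad\mathcal E_i:=(T-2X_i)^2+4X_iY_i+\frac\lambda{a_i}\log_+\frac L{3\ell_i}.
\end{equation}
\end{lemma}

\begin{proof}
With $t=|x-x_i|/R_i$, we have $G_i=\frac1{2\pi}\log(1/t)$ and $3t\log(1/t)\leq2$. So (c) gives
$$2\pi\Big(1-\frac C\Lambda\Big)\leq\int_{E\cap B_i}\Big(2+\log\frac{R_i}\rho+\log_+\frac\rho{|x-x_i|}-\log_+\frac{|x-x_i|}\rho\Big)dx.$$
Since $L/\rho=(8s)^{-1/2}$, we have $2+\log(R_i/\rho)\leq T-X_i$. The third term contributes at most $\pi\rho^2/2=4\pi/\Lambda$. This proves (\ref{eq:Y}).

Next we apply (\ref{eq:dual}) to $P=q/4$, for which $[\Delta P]\leq1$. Using $2\theta\leq P\theta^2+1/P$, (\ref{eq:qtheta}) and $4|D|/L^2=4\Lambda|E|$, we get for small $\mu$
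\begin{equation}\label{eq:sum}
\int_D\theta\leq\int_D\frac4q+\frac54\Lambda|E|+o(|D|)\leq\sum_{i\in I}\int_{V_i}\frac4q+6\Lambda|E|.
\end{equation}
The set $V_i$ lies in the disc $\{R_i^2+|x-x_i|^2\leq L^2\}$, on which the integral of $4/(R_i^2+|x-x_i|^2)$ equals $8\pi X_i$. Let $x_j$ be a nearest neighbor of $x_i$. The balls are disjoint, so $R_i,R_j\leq\ell_i$. If $|x-x_i|>2\ell_i$ and the angle between $x-x_i$ and $x_j-x_i$ is at most $\pi/3$, then
$$R_j^2+|x-x_j|^2\leq|x-x_i|^2-\ell_i|x-x_i|+2\ell_i^2<|x-x_i|^2,$$
and $x\notin V_i$. Removing this sector, we find
$$\int_{V_i}\frac4q\leq8\pi X_i-\frac{4\pi}3\log_+\frac{L^2}{5\ell_i^2}\leq8\pi X_i-\log_+\frac L{3\ell_i}.$$
Finally, by the definition of $Y_i$,
$$8\pi\lambda X_i=4a_iX_i(T-X_i-Y_i)=a_i\big(T^2-(T-2X_i)^2-4X_iY_i\big).$$
Multiplying (\ref{eq:sum}) by $\lambda$ gives (\ref{eq:deficit}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilute}]
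By Lemmas \ref{lem:lowerf} and \ref{lem:upperf}, only the upper bound for $d=2$ remains. We have $\mathcal E_i\geq0$ and $\sum a_i\leq|E|=s|D|$. Letting $\mu\to0$ in (\ref{eq:deficit}) gives $f_2(s)\leq s(T^2+6\Lambda)/\lambda\leq s(\Lambda^2/4+C\Lambda)$.
\end{proof}

\section{The shape of the maximizers in the plane}

We now prove Theorem \ref{thm:discs}, with the notation of Lemma \ref{lem:deficit}. By Theorem \ref{thm:limit} and Lemma \ref{lem:lowerf}, $\lambda\int_D\theta\geq(T^2-C\Lambda)|E|$ for small $\mu$. Hence (\ref{eq:deficit}) is nearly an equality:
\begin{equation}\label{eq:near}
T^2\Big(|E|-\sum_{i\in I}a_i\Big)+\sum_{i\in I}a_i\mathcal E_i\leq C\Lambda|E|.
\end{equation}
Fix $A\geq1$, and call $i\in I$ {\em good} if $\mathcal E_i\leq A\Lambda$. In this section, $O(\cdot)$ and $o(\cdot)$ refer to the limit $s\to0$ and depend only on $A$. For a good index, the three terms of $\mathcal E_i$ give successively
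\begin{equation}\label{eq:good}
X_i=\frac\Lambda4+O(\sqrt\Lambda),\qquad Y_i=O(1),\qquad a_i=\frac{2\pi\lambda}{T-X_i-Y_i}=(1+o(1))\pi\rho^2,\qquad\frac L{\ell_i}=O(1).
\end{equation}
This determines the area and the spacing of the patches. Their shape will come from the optimality condition $E=\{\Phi>c\}$. We write $\mathcal N[g]:=-\frac1{2\pi}\log|\cdot|*g$.

\begin{lemma}\label{lem:grad}
If $i$ is good, then $\nabla\log\Phi=2\nabla\mathcal N[1_{E\cap B_i}]+O(\rho^2)$ on the unit disc centered at $x_i$.
\end{lemma}

\begin{proof}
Assume that $x_i=0$, and write $B(t)$ for the disc of radius $t$ centered at $0$. By (\ref{eq:good}), $R_i=Le^{-X_i}=s^{-1/4+o(1)}$. So $B(2\Lambda)\subset B_i$, and $\theta\leq4\Lambda/R_i^2\leq s^{1/3}$ in $B_i$ by (b). Let $w$ be either $\theta/\theta(0)$ or $p/p(0)$. Since $0<1/p\leq3\theta$, in both cases
$$-\Delta w=Vw\ \hbox{ in }B_i,\qquad|V-m|\leq2s^{1/3}.$$
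As $a_i=O(1/\Lambda)$, rearrangement gives
$$\kappa:=\sup_{x\in B(2\Lambda)}\int_{B(2\Lambda)}|V(y)|\log\frac{4\Lambda}{|x-y|}\,dy=O\Big(\frac{\log\Lambda}\Lambda\Big).$$

We first bound $w$. Since $\Delta w\leq2s^{1/3}w$ and $s^{1/3}\Lambda^2\to0$, the means of $w$ over the circles $\partial B(t)$, $t\leq2\Lambda$, are at most $2$. Thus $\int_{B(2\Lambda)}w\leq C\Lambda^2$. Let $x$ maximize $(2\Lambda-|x|)^2w(x)$ in $B(2\Lambda)$, and let $t=\Lambda-|x|/2$. Then $w\leq4w(x)$ in $B_t(x)$, and the mean value formula gives
$$w(x)\leq\frac1{\pi t^2}\int_{B_t(x)}w+4\kappa\,w(x).$$
Hence $t^2w(x)\leq C\Lambda^2$, which implies $w\leq C$ in $B(\Lambda)$.

Therefore $w-\frac1{2\pi}\int_{B(\Lambda)}\log\frac{4\Lambda}{|\cdot-y|}V(y)w(y)\,dy$ is harmonic and bounded by $C$ in $B(\Lambda)$. Its gradient is $O(1/\Lambda)=O(\rho^2)$ in $B(2)$. Thus, for $x\in B(2)$,
$$\nabla w(x)=-\frac1{2\pi}\int_{E\cap B(\Lambda)}\frac{x-y}{|x-y|^2}\,w(y)\,dy+O(\rho^2).$$
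Since $\int_{E\cap B_i}|x-y|^{-1}dy\leq C\sqrt{a_i}=O(\rho)$, we get $\nabla w=O(\rho)$ and $w=1+O(\rho)$ in $B(2)$. Now let $x\in B(1)$. Replacing $w(y)$ by $1$ in $B(2)$ changes the integral by $O(\rho^2)$, and the part of $E\cap B_i$ outside $B(2)$ contributes $O(a_i)=O(\rho^2)$. Hence $\nabla\log w=\nabla\mathcal N[1_{E\cap B_i}]+O(\rho^2)$ in $B(1)$. We add the results for $\theta$ and $p$.
\end{proof}

We recall the Saint-Venant inequality. If $\omega\subset\R^2$ is a bounded open set and $W\in H^1_0(\omega)$ solves $-\Delta W=1$, then $\int_\omega W\leq|\omega|^2/(8\pi)$. Equality holds only if $\omega$ is a disc up to a null set (see for instance \cite{BDV}).

\begin{lemma}\label{lem:round}
Let $\e'\in(0,1)$. If $s$ is small enough, depending on $A$ and $\e'$, then for each good index $i$ there are a point $y_i=x_i+O(\rho)$ and a connected component $E_i$ of $E$ such that
$$B_{(1-\e')\rho}(y_i)\subset E_i\subset B_{(1+\e')\rho}(y_i).$$
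\end{lemma}

\begin{proof}
It is enough to prove the conclusion along a subsequence of any sequence of maximizers and good indices with $s\to0$. Assume that $x_i=0$, and set
$$E':=\rho^{-1}(E\cap B_i),\qquad W_s(y):=\frac1{2\rho^2}\log\frac{\Phi(\rho y)}c.$$
For $|y|<1/\rho$, we have $y\in E'$ if and only if $W_s(y)>0$, and $\nabla W_s=\nabla\mathcal N[1_{E'}]+O(\rho)$ by Lemma \ref{lem:grad}.

By (\ref{eq:good}) and (\ref{eq:Y}), $|E'|\to\pi$ and $\int_{E'}\log_+|y|\,dy=O(1)$. So no mass escapes to infinity. Along a subsequence, $1_{E'}$ converges weakly-$*$ to some $\chi$ with $\int\chi=\pi$ and $\int\chi\log_+|y|\,dy=O(1)$. The functions $\nabla\mathcal N[1_{E'}]$ are uniformly bounded and converge pointwise to $\nabla\mathcal N[\chi]$. The values $W_s(0)$ are bounded, since otherwise $\chi\equiv0$ or $\chi\equiv1$. Along a further subsequence, $W_s$ thus converges locally uniformly to a function $W$, equal to $\mathcal N[\chi]$ plus a constant.

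Clearly $\chi=1$ in $\omega:=\{W>0\}$ and $\chi=0$ in $\{W<0\}$. Since $W\in H^2_{loc}$, we also have $\chi=-\Delta W=0$ a.e. in $\{W=0\}$. Hence $\chi=1_\omega$. As $W\to-\infty$ at infinity, $\omega$ is bounded, and $W\in H^1_0(\omega)$ solves $-\Delta W=1$ in $\omega$. Integrating by parts and symmetrizing in $(y,z)$, we obtain
$$2\int_\omega W=-\int_\omega y\cdot\nabla W(y)\,dy=\frac1{2\pi}\int_\omega\int_\omega\frac{y\cdot(y-z)}{|y-z|^2}\,dy\,dz=\frac{|\omega|^2}{4\pi}.$$
This is the equality case of the Saint-Venant inequality. So $\chi$ is the indicator function of a unit disc. Its center $y_0$ is $O(1)$, by the bound on the logarithmic moment. It follows that $W=(1-|y-y_0|^2)/4$ inside this disc and $W=-\log|y-y_0|$ outside.

For small $s$, we thus have $W_s>0$ where $|y-y_0|\leq1-\e'$ and $W_s<0$ where $|y-y_0|=1+\e'$. We take $y_i=\rho y_0$, and for $E_i$ the component of $E$ containing $y_i$.
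\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discs}]
By (\ref{eq:near}), the sum of the $a_i$ over the good indices is at least $(1-C/A-C/\Lambda)|E|$. Choose $A$ such that $C/A\leq\e/4$, and apply Lemma \ref{lem:round} with $\e'=\e/4$. By (\ref{eq:good}), $|E_i|\geq(1-\e/2-o(1))a_i$ for each good $i$. For distinct good indices $i$ and $j$, we have $|y_i-y_j|\geq\ell_i-O(\rho)\geq\eta\rho/\sqrt s$ with $\eta=\eta(A)>0$, because $L=\rho/\sqrt{8s}$. In particular, for small $s$ the components $E_i$ are distinct, and their total area is at least $(1-\e)|E|$. Scaling back to $\Omega$ turns $\rho$ into $r$.
\end{proof}

\section{Discussion and open problems}

Theorem \ref{thm:discs} gives the shape, the size and the order of the spacing of the patches, but not their arrangement. The arrangement should first affect the term of order $s|\log s|$ in $f_2(s)$. Since (\ref{eq:deficit}) shows that the patches repel each other, we expect a triangular lattice in the limit $s\to0$. We have no proof of this.

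In dimension three, formal computations suggest that, as $s\to0$, the patches become balls of radius $\pi\sqrt\mu/2$. This is the smallest ball that sustains a population in $\R^3$. We have not determined the shape of the optimal sets for $d\geq3$, nor for $d=2$ when $s$ is not small.

We do not know whether $f_d$ is strictly concave. On an interval where $f_d$ is affine, two patterns with different densities could coexist in one maximizer. This possibility is an obstacle to proving that $\sqrt\mu\,\Per(E;\Omega)$ converges, and to extending the local lower bound of Theorem \ref{thm:limit} to every $s\in(0,1)$.

\end{document}
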